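\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{\mathsf{Z}}
\def\RCAo{\mathsf{RCA}_{0}^{\omega}}
\def\ACAo{\mathsf{ACA}_{0}^{\omega}}
\def\BOOT{\mathsf{BOOT}}
\def\RANGE{\mathsf{RANGE}}
\def\QFAC{\textup{\textsf{QF-AC}}^{0,1}}
\def\SIND{\Sigma\textup{\textsf{-IND}}}
\def\di{\rightarrow}
\def\asa{\leftrightarrow}

\begin{document}
\title{Coding is hard, for simple reasons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders has shown that textbook theorems on compact metric spaces, stated without second-order codes, imply Feferman's projection principle, countable choice, or full second-order arithmetic $\Z_{2}$. We give a simpler proof. For $\Z_{2}$, a space with at most two points suffices, and the argument needs only the base theory $\RCAo$. Separability, the measure of countable sets, sequences of suprema, and the coding of open sets are all handled by one further space, which carries the post office metric. For sequential compactness, the extra induction assumed in the original theorems is removed in all cases but one.
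\end{abstract}

\maketitle

\section{Introduction and preliminaries}
\subsection{Aim}
The main result of Sanders' \emph{Coding is hard} \cite{hard} is that elementary facts about compact metric spaces become very strong once the spaces are given without codes. Our aim is a short and self-contained proof of this result, stated in full as Theorem~\ref{main}. For its strongest conclusion, the proof can be summarised as follows:
\begin{center}
\emph{taking a supremum in a two-point space eliminates a function quantifier.}
\end{center}
We discuss earlier work in Section \ref{intro} and fix definitions in Section \ref{prelim}. All proofs are in Section \ref{results}; they use no result from \cite{hard}.

\subsection{Introduction}\label{intro}
Four kinds of statement about a compact metric space are at issue:
\begin{enumerate}
\item[(a)] the space has a dense sequence;
\item[(b)] its countable subsets are null;
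\item[(c)] continuous functions on it have suprema;
\item[(d)] its open sets are unions of sequences of balls.
\end{enumerate}
Working over $\ACAo+\SIND$, Sanders derives the projection principle $\BOOT$ and countable choice $\QFAC$ from precise versions of each. He derives $\Z_{2}$ from the version of (c) in which the supremum depends on a parameter.

\smallskip

First of all, we recall his method. One replaces $\BOOT$ by a principle $\RANGE$, which asserts that every $G:\N^{\N}\di\N$ has a range, and considers the distance $|2^{-G(f)}-2^{-G(g)}|$, with $00\dots$ set aside as a limit point. Item (d) uses a second space, with additional points interleaved. For $\Z_{2}$, the construction is repeated on pairs, and a comparison of suprema with infima reduces two function quantifiers to one. The remaining quantifier is removed by the earlier result on $\BOOT$, and the argument is adapted to each further alternation.

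A space of this shape already occurs in \cite{note}, and the link between countable choice and pseudometric spaces was studied in set theory by Bentley and Herrlich \cite{BH}. Sanders has since obtained related results for other structures \cite{second, count, robust}; the role of the equality relation is the theme of \cite{count}. We know of no shorter proof of Theorem~\ref{main} in the literature than the original one.

\smallskip

Secondly, our proof differs in two main respects.
\begin{itemize}
\item For $\Z_{2}$, we use a space whose points are the \emph{truth values} of a formula. Compactness is then trivial, and we need no infimum, no extra induction, no $(\exists^{2})$, and no previous result on $\BOOT$. This proof consists of Lemma~\ref{metric} and Theorem \ref{two}, and may be read on its own.
\item For (a), (b), and (d), we \emph{add} weights instead of subtracting them. A ball that misses the limit point then contains only its centre. One space serves all three items, and no estimate of gaps between points is needed.
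\end{itemize}
Moreover, $\RANGE$ is never used and $00\dots$ requires no case distinctions.

\smallskip

Finally, we credit what we borrow. Collapsing all witnesses for $n$ into one point at distance $2^{-n}$ from a limit point is the basic idea of \cite{hard}. Letting the limit point be a whole decidable class was suggested, for higher types, by a referee of that paper (see the footnote in \cite[\S3.2]{hard}). The metric \eqref{post} is the well-known post office metric. The converse implications and the argument for Corollary \ref{unb} are essentially those of \cite{hard}, and are included for completeness. We do not revisit the further equivalents of countable choice or the variations on the underlying set that are also found there.

\subsection{Preliminaries}\label{prelim}
\subsubsection{Metric spaces without codes}
We use the definitions of \cite{hard}. A metric space $(M,d)$ carries an equivalence relation $=_{M}$, and $d:M^{2}\di\R$ is non-negative, symmetric, satisfies the triangle inequality, and vanishes exactly when $x=_{M}y$. Functions on $M$ must respect $=_{M}$, subsets are given by characteristic functions, and points are counted up to $=_{M}$. Open and closed balls are written $B(x,r)$ and $\overline{B}(x,r)$. A sequence of balls is given by its centres and radii.

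\begin{defi}
A set $A\subset M$ is
\begin{itemize}
\item \emph{finite} if lists of distinct points of $A$ have bounded length;
\item \emph{countable} if some $H:M\di\N$ is injective on $A$;
\item \emph{enumerable} if some sequence in $M$ includes every point of $A$;
\item \emph{measure zero} if for each $k$ it is covered by balls $B(x_{i},r_{i})$ with $\sum_{i}2r_{i}<2^{-k}$;
\item \emph{effectively measure zero} if one double sequence of balls provides such covers for all $k$.
\end{itemize}
\end{defi}

\begin{defi}\label{cpt}
The space $(M,d)$ is
\begin{itemize}
\item \emph{sequentially compact} if each sequence has a convergent sub-sequence;
\item \emph{limit point compact} if each set without a limit point is finite;
\item \emph{countably compact} if each sequence of open sets covering $M$ has an initial segment covering $M$;
\item \emph{open-cover compact} if for each $\Psi:M\di\R^{+}$ there is a list $x_{0},\dots,x_{k}$ such that the balls $B(x_{i},\Psi(x_{i}))$ cover $M$.
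\end{itemize}
\end{defi}

\subsubsection{The axioms}
The base theory $\RCAo$ is that of \cite{kohl}. The system $\ACAo$ adds the axiom $(\exists^{2})$, which provides a functional deciding $(\exists n)(f(n)=0)$. In $\ACAo$, arithmetical formulas with arbitrary parameters are thus equivalent to quantifier-free ones, and we have arithmetical comprehension, arithmetical induction, and the infinite pigeonhole principle. Lists of numbers and functions are coded as single functions.

Given $Y:(\N^{\N}\times\N)\di\N$, call $f$ a \emph{witness for $n$} if $Y(f,n)=0$. The following axioms are asserted for all $Y$.
\begin{itemize}
\item $\BOOT$: the set of all $n$ that have a witness exists.
\item $\QFAC$: if every $n$ has a witness, there is a sequence $(f_{n})_{n\in\N}$ such that each $f_{n}$ is a witness for $n$.
\item $\SIND$: induction holds for the formula `$n$ has a witness'.
\end{itemize}
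Here $\BOOT$ is Sanders' version of Feferman's projection principle \cite{fef}. The axiom $\BOOT_{k}$ is comprehension for $(\exists f_{1})(\forall f_{2})\cdots(Y(f_{1},\dots,f_{k},n)=0)$, with $k$ alternating function quantifiers. Lastly, $(\exists^{3})$ provides a functional that decides $(\exists f)(G(f)=0)$ on input $G:\N^{\N}\di\N$.

\section{Main results}\label{results}
\subsection{Introduction}
First of all, we make items (a)--(d) precise. Let `compact' be any one of the four notions in Definition \ref{cpt}. Each statement below is asserted for all compact $(M,d)$ with $M=\N^{\N}$, except that $M=\N^{\N}\times\N^{\N}$ in (c.3).
\begin{enumerate}
\item[(a)] There is a dense sequence in $M$.
\item[(b.1)] Countable sets are enumerable.
\item[(b.2)] Closed countable sets are effectively measure zero.
\item[(b.3)] Closed measure zero sets are effectively measure zero.
\item[(b.4)] If each set in a sequence is closed and effectively measure zero, then the union is effectively measure zero.
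\item[(c.1)] For continuous $F:M\di[0,1]$ and $x\in M$, the suprema of $F$ on the balls $\overline{B}(x,2^{-n})$ exist as a sequence.
\item[(c.2)] For a sequence of continuous $F_{n}:M\di[0,1]$, the suprema of the $F_{n}$ on $M$ exist as a sequence.
\item[(c.3)] For Lipschitz $F:M\di[0,1]$, there is $\Phi:\N^{\N}\di\R$ such that $\Phi(f)=\sup_{g\in\N^{\N}}F(f,g)$ for all $f\in\N^{\N}$.
\item[(d)] Each open $O\subset M$ is the union of a sequence of open balls.
\end{enumerate}
The following theorem comprises Theorems 2.2, 2.6, 2.11, 2.16, 2.24 and Corollaries 2.13, 2.17 of \cite{hard}, in the numbering of the arXiv version.

\begin{thm}[$\ACAo+\SIND$; Sanders]\label{main}\leavevmode
\begin{enumerate}
\item Each of \textup{(a)}, \textup{(b.1)--(b.4)}, and \textup{(d)} implies $\BOOT+\QFAC$. Conversely, the latter implies \textup{(b.1)} and \textup{(b.2)}, even for non-compact spaces.
\item Each of \textup{(c.1)} and \textup{(c.2)} is equivalent to $\BOOT$, also when restricted to Lipschitz functions.
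\item For sequential compactness and with $\R$ in place of $[0,1]$, each of \textup{(c.1)} and \textup{(c.2)} is equivalent to $\BOOT+\QFAC$.
\item Item \textup{(c.3)} implies every $\BOOT_{k}$, as well as $\Z_{2}$.
\end{enumerate}
In part \textup{(1)}, the sets may be taken arithmetical in the given parameters. In \textup{(d)}, we may assume given a $1$-Lipschitz $h$ with $O=\{x:h(x)>0\}$ and $B(x,h(x))\subset O$ for $x\in O$.
\end{thm}

The last restriction covers all three principles $\mathsf{open}_{i}$ of \cite{hard}: such an $h$ is an R2-representation, and it has a modulus of continuity that does not depend on the point. We shall in fact prove part (4) in $\RCAo$. For sequential or limit point compactness, we use $\SIND$ only for (b.3).

\smallskip

Secondly, we introduce our spaces. Let $M$ be $\N^{\N}$ or $\N^{\N}\times\N^{\N}$, and let $w$ assign a non-negative rational \emph{weight} to each element of $M$. The space $M_{w}$ is defined by putting $x=_{M}y$ when $w(x)=w(y)$, and
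\begin{equation}\label{post}
d_{w}(x,y):=\begin{cases}0&\text{if } w(x)=w(y),\\ w(x)+w(y)&\text{otherwise.}\end{cases}
\end{equation}
The property that we exploit is immediate from this definition:
\begin{equation}\label{key}
d_{w}(x,y)<w(x)+w(y)\ \di\ x=_{M}y.
\end{equation}

\begin{lem}[$\RCAo$]\label{metric}
$M_{w}$ is a metric space. Every $F:M_{w}\di\R$ with $0\leq F\leq w$ is $1$-Lipschitz; in particular, $w$ is.
\end{lem}
\begin{proof}
Only the triangle inequality $d_{w}(x,y)\leq d_{w}(x,z)+d_{w}(z,y)$ needs checking. It is trivial if two of the three weights agree. Otherwise, the right side equals the left side plus $2w(z)$. For $x\neq_{M}y$, we have $|F(x)-F(y)|\leq w(x)+w(y)=d_{w}(x,y)$.
\end{proof}

\subsection{Separability, measure zero sets, and open sets}
Fix $Y:(\N^{\N}\times\N)\di\N$. The \emph{witness space} of $Y$ is $M_{w}$ for $M=\N^{\N}$ and
\[
w(x):=\begin{cases}2^{-n}&\text{if $x=\langle n+1\rangle*f$ and $f$ is a witness for $n$,}\\ 0&\text{otherwise.}\end{cases}
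\]
Thus $n$ has a witness if and only if some point has weight $2^{-n}$. The point $o:=00\dots$ has weight $0$, so $d_{w}(o,x)=w(x)$ for all $x$.

\begin{lem}[$\ACAo$]\label{compact}
The witness space is sequentially and limit point compact. Given $\SIND$, it is also countably compact, open-cover compact, and measure zero.
\end{lem}
\begin{proof}
Only the $N+1$ weights $1,\frac12,\dots,2^{-N}$ can occur outside $U_{N}:=B(o,2^{-N})$. Hence a sequence either repeats some weight infinitely often, and so has a constant sub-sequence, or converges to $o$. Likewise, a set that does not have $o$ as a limit point meets some $U_{N}$ in at most $o$, and so has at most $N+2$ points.

Now assume $\SIND$ and fix $N$. The formula `there is a list of $k$ distinct points outside $U_{N}$' holds for $k=0$ and fails for $k=N+2$. By $\SIND$, it holds for some $k$ and fails for $k+1$. The corresponding list $x_{1},\dots,x_{k}$ includes every point outside $U_{N}$. Given a cover of either kind, some member contains some $U_{N}$, and adding one member for each listed point yields a finite sub-cover. Finally, put $x_{i}:=o$ for $i=0$ and for $i>k$. The balls $B(x_{i},2^{-N-i})$ cover $M$, and their radii sum to $2^{1-N}$. Since $N$ is arbitrary, $M$ is measure zero.
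\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part \textup{(1)}]
Fix $Y$, work in its witness space, and put $O:=\{x:w(x)>0\}$. It suffices to find a sequence $(x_{i})_{i\in\N}$ that includes every point of $O$. Indeed, $\{n:(\exists i)(w(x_{i})=2^{-n})\}$ is then the set required by $\BOOT$. If every $n$ has a witness, deleting the first entry of the first $x_{i}$ of weight $2^{-n}$ gives the $f_{n}$ required by $\QFAC$.

\smallskip

For (a), any dense sequence will do. Indeed, for $y\in O$ there is $i$ with $d_{w}(x_{i},y)<w(y)$, and then $x_{i}=_{M}y$ by \eqref{key}.

\smallskip

For (b), the set $M$ is closed, and it is countable via the code of the rational $w(x)$. Given $\SIND$, it is measure zero by Lemma \ref{compact}. It is also the union over $q\in\Q$ of the sets $\{x:w(x)=q\}$. Each of these has at most one point, and hence is closed and effectively measure zero. So (b.1) enumerates $M$, while each of (b.2)--(b.4) makes $M$ effectively measure zero. In the latter case the centres of the balls form a dense sequence, and we conclude as for (a).

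\smallskip

For (d), we have $B(x,w(x))=\{x\}$ for $x\in O$ by \eqref{key}. So $O$ is open, and $h:=w$ is as in the theorem. Suppose $O=\bigcup_{i}B(x_{i},r_{i})$. As $o\notin O$, we have $r_{i}\leq d_{w}(o,x_{i})=w(x_{i})$. By \eqref{key}, each ball contains at most its centre, so $(x_{i})_{i\in\N}$ includes every point of $O$.

\smallskip

For the converse, let $H$ be injective on a subset $A$ of any metric space $(\N^{\N},d)$. By $\BOOT$, the image $X$ of $A$ under $H$ exists. Applying $\QFAC$ to
\[
(\forall n)(\exists x)\big[n\in X\di(x\in A\wedge H(x)=n)\big]
\]
yields a sequence $(x_{n})_{n\in\N}$ that includes every point of $A$. The balls $B(x_{n},2^{-n-k-3})$ show that $A$ is effectively measure zero.
\end{proof}

\subsection{Suprema of continuous functions}
\subsubsection{Sequences of suprema}
The witness space also settles (c.1) and (c.2).

\begin{proof}[Proof of Theorem \ref{main}, part \textup{(2)}]
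In the witness space of $Y$, let $F_{n}$ agree with $w$ on $\overline{B}(o,2^{-n})=\{x:w(x)\leq 2^{-n}\}$ and vanish elsewhere. By Lemma \ref{metric}, both $w$ and the $F_{n}$ are $1$-Lipschitz. Applying (c.1) to $w$ and $o$, or (c.2) to the $F_{n}$, we obtain the sequence
\[
s_{n}:=\sup\{w(x):w(x)\leq 2^{-n}\}.
\]
If $n$ has a witness then $s_{n}=2^{-n}$, and otherwise $s_{n}\leq 2^{-n-1}$. So $\{n:s_{n}=2^{-n}\}$ is the set required by $\BOOT$.

Conversely, for (c.2), $\BOOT$ provides the set $\{(n,q)\in\N\times\Q:(\exists x)(F_{n}(x)>q)\}$. Its sections are the left cuts of the desired suprema, and $(\exists^{2})$ converts them into a sequence of reals. For (c.1), use the formula $(\exists z\in\overline{B}(x,2^{-n}))(F(z)>q)$ instead.
\end{proof}

This converse applies to any real-valued functions that are each bounded above. The next corollary is part (3) of Theorem \ref{main}.

\begin{cor}[$\ACAo$]\label{unb}
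For sequential compactness and real-valued functions, each of \textup{(c.1)} and \textup{(c.2)} is equivalent to $\BOOT+\QFAC$.
\end{cor}
\begin{proof}
Assume $\BOOT+\QFAC$. If a continuous $F$ were not bounded above, $\QFAC$ would give a sequence with $F(x_{n})>n$, which has no convergent sub-sequence. So the previous converse applies.

Conversely, either item yields $\BOOT$ by part (2). Suppose $\QFAC$ fails for $Y$. Put $v(x):=m$ if $x=\langle m\rangle*g$ and $g$ codes a list of witnesses for $0,\dots,m-1$, and put $v(x):=0$ otherwise. The range of $v$ exists by $\BOOT$, and equals $\N$ by induction. A sequence in $M_{v}$ with unbounded weights would provide a sequence of witnesses for all $n$. Hence every sequence has bounded weights, and therefore a constant sub-sequence. So $M_{v}$ is sequentially compact while the continuous function $v$ has no supremum, contradicting (c.2). For (c.1), pass to the metric $\min(d_{v},1)$, which has the same topology and makes the whole space a closed ball of radius $1$.
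\end{proof}

\subsubsection{Suprema with a function parameter}
We now prove part (4) of Theorem \ref{main}, using nothing from the above except Lemma \ref{metric}.

\begin{thm}[$\RCAo$]\label{two}
Item \textup{(c.3)}, even for spaces with at most two points, implies comprehension for all formulas whose quantifiers range over $\N$ and $\N^{\N}$, with parameters of any type. In particular, it implies every $\BOOT_{k}$ and $\Z_{2}$.
\end{thm}
\begin{proof}
Let $w:(\N^{\N}\times\N^{\N})\di\{0,1\}$ be arbitrary. The space $M_{w}$ has at most two points, so it is compact in all four senses: a sequence takes one of the two weights infinitely often, there is no infinite set, and two members of any cover suffice. By Lemma~\ref{metric}, $w$ is Lipschitz. Hence (c.3) provides
\[
\Phi(f)=\sup_{g\in\N^{\N}}w(f,g)=\begin{cases}1&\text{if }(\exists g\in\N^{\N})(w(f,g)=1),\\ 0&\text{otherwise.}\end{cases}
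\]
Rounding a rational approximation of $\Phi(f)$ that is accurate to within $\frac14$, we may regard $\Phi$ as a map $\N^{\N}\di\{0,1\}$.

Thus, if a relation has a characteristic function, then so does its projection along a function variable. This applies to relations in any finite number of number and function variables, by coding the remaining variables into $f$. It also applies to number quantifiers, by reading $(\exists n)\psi(n)$ as $(\exists g)\psi(g(0))$. Atomic formulas have characteristic functions in $\RCAo$, and the propositional connectives preserve this property. By external induction on formulas, every $\varphi(n)$ as in the theorem has a characteristic function, i.e.\ $\{n:\varphi(n)\}$ exists. Induction for $\varphi$ then follows from quantifier-free induction.
\end{proof}

As in \cite{hard}, the metric in (c.3) is an arbitrary metric on $\N^{\N}\times\N^{\N}$ and may identify different pairs. The proof shows that this freedom alone accounts for $\Z_{2}$.

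\subsubsection{The supremum operator}
The same two-point spaces yield Kleene's $(\exists^{3})$, which we record as a supplement to Theorem \ref{main}.

\begin{cor}[$\RCAo$]\label{three}
The axiom $(\exists^{3})$ is equivalent to the existence of $\Phi$ such that $\Phi(d,F)=\sup_{x}F(x)$ whenever $(\N^{\N},d)$ is compact and $F$ is a Lipschitz function from this space to $[0,1]$.
\end{cor}
\begin{proof}
Given $G:\N^{\N}\di\N$, put $w(f):=1$ if $G(f)=0$, and $w(f):=0$ otherwise. Then $\Phi(d_{w},w)$ is $1$ or $0$ according to whether $G$ has a zero, uniformly in $G$. Conversely, $(\exists^{3})$ decides $(\exists x)(F(x)>q)$ uniformly in $F$ and $q\in\Q$, which yields the supremum.
\end{proof}

\begin{rem}[On uniformity]
Corollary \ref{three} corresponds to \cite[Theorem 2.19]{hard}. The statement there only asks for some $\Phi$ for each $d$, but its proof lets $d$ vary with $G$ and so needs $d$ as an argument of $\Phi$.

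This uniformity cannot be dropped. In $\mathsf{ZFC}$, take the extensional collapse of the functionals defined by terms of $\RCAo$ from arbitrary parameters of type level at most $2$. This model contains all objects of level at most $2$ and satisfies $\ACAo+\SIND$. Each compact $(\N^{\N},d)$ has a dense sequence $(x_{i})_{i\in\N}$, and the operator $F\mapsto\sup_{i}F(x_{i})$ is in the model. However, by induction on normal forms, the value of a term at $G:\N^{\N}\di\N$ is determined by countably many values of $G$, a classical observation going back to Kleene. A functional as in $(\exists^{3})$ lacks this property at the constant function $1$, so $(\exists^{3})$ fails in the model.
\end{rem}

In conclusion, all of Theorem \ref{main} comes from the metric \eqref{post}. Weights in $\{0,1\}$ give second-order arithmetic, weights in $\{0\}\cup\{2^{-n}:n\in\N\}$ give the projection principle and countable choice, and weights in $\N$ deal with unbounded functions.

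\end{document}
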